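\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Resolvent estimates by truncation]{A short proof of the resolvent kernel estimates on p.c.f. self-similar fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Functions of the Laplacian $\Delta$ on a post-critically finite self-similar (pcfss) set can be written as contour integrals of the resolvent $(z-\Delta)^{-1}$. To use this representation one needs to know how fast the resolvent kernel $G^{(z)}(x,y)$ decays as $x$ and $y$ separate, and how the decay deteriorates as $z$ turns toward the spectrum. Ionescu, Pearse, Rogers, Ruan and Strichartz~\cite{IPRRS} expressed the kernel as a self-similar series built from piecewise eigenfunctions $\eta_{p}^{(z)}$. Rogers~\cite{Rogers} then answered both questions. His main result, \cite[Theorem~9.6]{Rogers}, bounds $G^{(z)}$, $\eta^{(z)}_{p}$ and their normal derivatives for every $z$ off the negative real axis, with exponential decay in a chemical distance and explicit dependence on $\arg z$.

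Our aim is to give a short proof of that result, which is Theorem~\ref{main} below. The original proof has four stages. The piecewise eigenfunctions are estimated for $z>0$ by a maximum principle, and the series is summed. Bounds without decay are then obtained in sectors from eigenfunction expansions. Finally the decay is carried off the real axis by a Phragm\'en--Lindel\"of theorem, whose comparison function is a Schwarz--Christoffel map with infinitely many vertices. We need none of these stages. We work directly at the given complex $z$ and test the equation against a truncation of its own solution. This shows that each layer of cells holds at least a fixed fraction, comparable to $\cos(\frac12\arg z)$, of the energy lying beyond it. All five estimates in the theorem follow from this inequality.

We know of no proof of the full theorem other than the one in~\cite{Rogers}. Resolvent bounds can also be deduced from the heat kernel estimates of Hambly and Kumagai~\cite{HK}, but that route starts from a substantial probabilistic theorem. Recent analytic proofs of resolvent decay, such as that of Li and Sun~\cite{LS}, use a comparison principle and concern positive $z$. By contrast, the argument here uses only the basic properties of the energy and the Lax--Milgram lemma. It gives upper bounds only, so it does not replace the separate lower bounds proved for $z>0$ in~\cite{Rogers}.

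Section~\ref{prelim} recalls the energy and the functions to be estimated, and Section~\ref{partitions} defines the chemical distance. Section~\ref{estimates} contains the theorem and its proof. It ends by comparing our statement with the one in~\cite{Rogers}, where a factor $|z+1|$ must in an exceptional case be read as $1+|z|$.

\section{Acknowledgements}

The theorem is due to Rogers~\cite{Rogers}, and the partitions and chemical distance go back to~\cite{HK}. Rogers also iterates over layers of cells \cite[Section~5]{Rogers}, but he does so with sums of vertex values, which requires positivity. Iterating an inequality for tail energies is a classical device, found in Toupin's work on Saint-Venant's principle~\cite{Toupin} and in Widman's hole-filling technique~\cite{Widman}. The form used here, in which nodal values are set to zero on one side of a layer, is modelled on the finite element argument of Crouzeix and Thom\'ee~\cite{CT}; see also~\cite{MP}. Decay of the resolvent off the spectrum is in the spirit of Combes and Thomas~\cite{CoTh}. Our contribution is the observation that this device, applied at the scale fixed by $|z|$, gives the whole theorem, including its dependence on the angle.

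\section{PCFSS Fractals: Energy, Normal Derivatives and Resolvent Kernel}\label{prelim}

The background in this section may be found in Section~1.3 and Chapter~3 of~\cite{Kigami}. Let $X$ be a connected pcfss set with maps $F_{1},\dotsc,F_{J}$. For a word $w=w_{1}\dotsm w_{m}$ put $F_{w}=F_{w_{1}}\circ\dotsm\circ F_{w_{m}}$, and call $F_{w}(X)$ an $m$-cell. The cells given by the initial segments of an infinite word shrink to a point, and the word is called an address of that point. A point lies in $F_{w}(X)$ exactly when it has an address beginning with $w$.

The boundary $V_{0}$ is the set of $x$ such that $F_{w}(x)$ lies in two different $1$-cells for some non-empty word $w$. Post-critical finiteness means that the points of $V_{0}$ have finitely many addresses in total. For $K=F_{w}(X)$ write $\partial K=F_{w}(V_{0})$. The definition of $V_{0}$ gives $K\cap V_{0}\subset\partial K$. If $K$ and $K'$ come from words neither of which begins with the other, then $K\cap K'=\partial K\cap\partial K'$.

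Fix a regular harmonic structure, with weights $0<r_{j}<1$ and Dirichlet form $(E,\F)$. Let $\mu$ be the self-similar probability measure with weights $\mu_{j}=r_{j}^{S}$, where $\sum_{j}r_{j}^{S}=1$. It has full support and no atoms. We write $r_{w}$ and $\mu_{w}$ for the products of the weights along $w$. Functions are complex valued, $E(u,v)$ is extended \emph{bilinearly}, and $E(u)=E(u,\bar u)$. Let $\F_{0}$ consist of the functions in $\F$ that vanish on $V_{0}$.

\begin{notation}
The relation $A\lesssim B$ means $A\leq CB$, with $C$ determined by the fractal and its harmonic structure. In particular $C$ does not depend on $z$. If it holds in both directions we write $A\simeq B$.
\end{notation}

\begin{proposition}[\cite{Kigami}, Chapter~3]\label{facts}\
\begin{enumerate}
\item Functions in $\F$ are continuous and satisfy $|u(x)-u(y)|^{2}\lesssim E(u)$ for all $x,y\in X$. The space $\F_{0}$ is a Hilbert space under $E$.
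\item A continuous function $u$ is in $\F$ if and only if every $u\circ F_{j}$ is, and then $E(u)=\sum_{j}r_{j}^{-1}E(u\circ F_{j})$.
\item For each $q\in V_{0}$ there is a harmonic function $\zeta_{q}\in\F$ with $0\leq\zeta_{q}\leq1$, equal to $1$ at $q$ and $0$ on the rest of $V_{0}$. Every harmonic $f$ equals $\sum_{q}f(q)\zeta_{q}$.
\end{enumerate}
\end{proposition}

We call $u$ harmonic on $F_{w}(X)$ if $u\circ F_{w}$ is harmonic. For $p\in V_{0}$, let $\psi_{p}^{m}$ be harmonic on each $m$-cell, with value $1$ at $p$ and $0$ at all other boundary points of $m$-cells. The normal derivative is $\partial_{n}u(p)=\lim_{m}E(u,\psi_{p}^{m})$; the quantity under the limit is the usual renormalized sum of differences of $u$ at $p$. Set
\begin{equation*}
    E_{z}(u,v)=E(u,v)+z\int_{X}uv\,d\mu.
\end{equation*}
The functions $\psi_{p}^{m}$ are bounded by $1$ and tend to $0$ pointwise on $X\setminus\{p\}$, so for $u\in\F$ we also have
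\begin{equation}\label{normal}
    \partial_{n}u(p)=\lim_{m\to\infty}E_{z}(u,\psi_{p}^{m}).
\end{equation}

By the definition of the Laplacian, $(z-\Delta)u=f$ means that $E_{z}(u,v)=\int fv\,d\mu$ for all $v\in\F_{0}$.

\begin{definition}
Let $z\notin(-\infty,0)$. For $p\in V_{0}$, the piecewise eigenfunction $\eta_{p}^{(z)}\in\F$ is the solution of $(z-\Delta)\eta=0$ equal to $1$ at $p$ and $0$ on the rest of $V_{0}$. The resolvent kernel $G^{(z)}$ is the continuous kernel for which $u(x)=\int G^{(z)}(x,y)f(y)\,d\mu(y)$ is the solution in $\F_{0}$ of $(z-\Delta)u=f$, for every continuous $f$.
\end{definition}

Normal derivatives in the first and second variables are written $\partial_{n}'$ and $\partial_{n}''$. As in~\cite[Section~6]{Rogers}, the function $y\mapsto\partial_{n}'G^{(z)}(p,y)$ is defined at $y=p$ by continuity.

\section{Partitions and Chemical Distance}\label{partitions}

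For an integer $k\geq0$, let $\Theta_{k}$ be the set of words $\theta$ such that $r_{\theta}\leq e^{-k}$ and no shorter initial segment of $\theta$ has this property. Then $r_{\theta}\simeq e^{-k}$, and every infinite word begins with exactly one $\theta\in\Theta_{k}$. From now on \emph{cell} means one of the sets $F_{\theta}(X)$ with $\theta\in\Theta_{k}$, and \emph{vertex} means a boundary point of a cell.

Distinct cells meet only at common boundary points. By Proposition~\ref{facts}(2), finite energy functions on the cells that agree at the vertices therefore join to give an element of $\F$. Each $p\in V_{0}$ is a vertex. The number of cells containing $p$ is at most the number of its addresses, so is bounded independently of $k$.

\begin{definition}
Join two vertices by an edge if they lie in a common cell. For $x\in X$, let $A(x)=\{x\}$ if $x$ is a vertex, and otherwise let $A(x)=\partial K$, where $K$ is the unique cell containing $x$. The chemical distance $d_{k}(x,y)$ is the graph distance between the sets $A(x)$ and $A(y)$.
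\end{definition}

This is the distance used in~\cite{Rogers}. Given a base point $a\in X$, define the \emph{layer} of a cell $K$ to be $\ell(K)=\min_{x\in\partial K}d_{k}(a,x)$. Any two points of $\partial K$ are adjacent, and $A(x)\subset\partial K$ for $x\in K$, so
\begin{equation}\label{layer}
    \ell(K)\leq d_{k}(a,x)\leq\ell(K)+1\qquad\text{for all }x\in K.
\end{equation}

To match the partition to the spectral parameter, we fix integers $k(\lambda)\geq0$, for $\lambda\geq0$, such that
\begin{equation}\label{scale}
    e^{k(\lambda)}\simeq(1+\lambda)^{1/(S+1)}.
\end{equation}
Any such choice will do, in particular the one in \cite[Theorem~5.1]{Rogers}.

\section{Estimates off the Negative Real Axis}\label{estimates}

\begin{theorem}\label{main}
Let $X$ be a pcfss set with a regular harmonic structure. There is $\kappa>0$, depending only on the fractal and harmonic structure, such that for $z=|z|e^{i\beta}$ with $|\beta|<\pi$, all $x,y\in X$ and all $p,q\in V_{0}$,
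\begin{align}
    \bigl|\eta_{p}^{(z)}(x)\bigr| &\lesssim \Phi(p,x), \label{e1}\\
    \bigl|\partial_{n}\eta_{p}^{(z)}(q)\bigr| &\lesssim (1+|z|)^{1/(S+1)}\,\Phi(p,q), \label{e2}\\
    \bigl|G^{(z)}(x,y)\bigr| &\lesssim (1+|z|)^{-1/(S+1)}\,\Phi(x,y), \label{e3}\\
    \bigl|\partial_{n}'G^{(z)}(p,y)\bigr| &\lesssim \Phi(p,y), \label{e4}\\
    \bigl|\partial_{n}''\partial_{n}'G^{(z)}(p,q)\bigr| &\lesssim (1+|z|)^{1/(S+1)}\,\Phi(p,q), \label{e5}
\end{align}
where
\begin{equation*}
    \Phi(x,y)=\sigma^{-1}\exp\bigl(-\kappa\sigma\,d_{k(|z|)}(x,y)\bigr),
    \qquad \sigma=\cos(\beta/2).
\end{equation*}
\end{theorem}

The unit interval shows what to expect. There $\eta_{1}^{(z)}(x)=\sinh(\sqrt{z}\,x)/\sinh\sqrt{z}$, and for large $|z|$ the cells have length comparable to $|z|^{-1/2}$. Since $\re\sqrt{z}=\sigma|z|^{1/2}$, the rate of decay per cell is comparable to $\sigma$. The factor $\sigma^{-1}$ allows for the poles on the negative real axis.

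\begin{notation}
For the proof we fix $z$, drop the superscript $(z)$, and set $k=k(|z|)$ and $\rho=(1+|z|)^{-1/(S+1)}$. For $u\in\F$ and a cell $K=F_{\theta}(X)$ put
\begin{equation*}
    \|u\|_{K}^{2}=r_{\theta}^{-1}E(u\circ F_{\theta})+(1+|z|)\,\mu_{\theta}\int_{X}|u\circ F_{\theta}|^{2}\,d\mu.
\end{equation*}
\end{notation}

By self-similarity of $E$ and $\mu$, and the Cauchy--Schwarz inequality on each cell,
\begin{gather}
    \|u\|^{2}:=\sum_{K}\|u\|_{K}^{2}=E(u)+(1+|z|)\int_{X}|u|^{2}\,d\mu, \notag\\
    |E_{z}(u,v)|\leq\sum_{K}\|u\|_{K}\|v\|_{K}\leq\|u\|\,\|v\|. \label{CS}
\end{gather}

\begin{lemma}\label{basic}
Let $K$ be a cell and $u\in\F$. Then
\begin{align}
    \sup_{K}|u| &\lesssim\rho^{1/2}\|u\|_{K}, \label{sup}\\
    \|u\|_{K} &\lesssim\rho^{-1/2}\max_{\partial K}|u| &&\text{if $u$ is harmonic on $K$,} \label{harm}\\
    \sigma\|u\|^{2} &\lesssim|E_{z}(u,\bar u)| &&\text{if $u\in\F_{0}$.} \label{coercive}
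\end{align}
\end{lemma}

\begin{proof}
Let $K=F_{\theta}(X)$ and $f=u\circ F_{\theta}$. By~\eqref{scale}, both $r_{\theta}^{-1}$ and $(1+|z|)\mu_{\theta}=\rho^{-S-1}r_{\theta}^{S}$ are comparable to $\rho^{-1}$, so
\begin{equation*}
    \rho\,\|u\|_{K}^{2}\simeq E(f)+\int_{X}|f|^{2}\,d\mu.
\end{equation*}
Proposition~\ref{facts}(1) gives $|f(x)|^{2}\lesssim E(f)+|f(y)|^{2}$, and integrating in $y$ proves~\eqref{sup}. Writing a harmonic $f$ as $\sum_{q}f(q)\zeta_{q}$ proves~\eqref{harm}. Finally,
\begin{equation*}
    \re\bigl(e^{-i\beta/2}E_{z}(u,\bar u)\bigr)=\sigma\Bigl(E(u)+|z|\int_{X}|u|^{2}\,d\mu\Bigr).
\end{equation*}
This proves~\eqref{coercive}, because $\int|u|^{2}\,d\mu\lesssim E(u)$ for $u\in\F_{0}$ by Proposition~\ref{facts}(1).
\end{proof}

For $p\in V_{0}$, let $h_{p}$ be harmonic on every cell, with value $1$ at $p$ and $0$ at all other vertices. It vanishes outside the boundedly many cells containing $p$, so~\eqref{harm} gives $\|h_{p}\|\lesssim\rho^{-1/2}$.

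\begin{lemma}\label{norms}
For $y\in X$, the function $g_{y}=G(\cdot,y)$ lies in $\F_{0}$ and satisfies $E_{z}(g_{y},v)=v(y)$ for all $v\in\F_{0}$. For $p,q\in V_{0}$ we have
\begin{gather}
    \|g_{y}\|\lesssim\sigma^{-1}\rho^{1/2},\qquad \|\eta_{p}\|\lesssim\sigma^{-1}\rho^{-1/2}, \label{total}\\
    \partial_{n}\eta_{p}(q)=E_{z}(\eta_{p},h_{q}),\qquad \partial_{n}'G(p,y)=-\eta_{p}(y). \label{identities}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{CS}, \eqref{coercive} and the Lax--Milgram lemma, every bounded linear functional $L$ on $(\F_{0},\|\cdot\|)$ has the form $E_{z}(u,\cdot)$ for a unique $u\in\F_{0}$, and $\|u\|\lesssim\sigma^{-1}\|L\|$.

The functional $L(v)=-E_{z}(h_{p},v)$ has norm at most $\|h_{p}\|$. Its solution is $\eta_{p}-h_{p}$, which gives the bound for $\eta_{p}$. The functional $L(v)=v(y)$ has norm $\lesssim\rho^{1/2}$ by~\eqref{sup}, so its solution $g_{y}$ obeys the other bound in~\eqref{total}. If $u\in\F_{0}$ solves $(z-\Delta)u=f$, then
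\begin{equation*}
    u(x)=E_{z}(g_{x},u)=\int_{X} g_{x}f\,d\mu .
\end{equation*}
Hence $G(x,y)=g_{x}(y)=E_{z}(g_{y},g_{x})=g_{y}(x)$, as claimed.

Since $\psi_{q}^{m}-h_{q}\in\F_{0}$, we have $E_{z}(\eta_{p},\psi_{q}^{m})=E_{z}(\eta_{p},h_{q})$ for every $m$. By~\eqref{normal} this is the first identity in~\eqref{identities}. Since $g_{y}$ and $\psi_{p}^{m}-\eta_{p}$ are both in $\F_{0}$,
\begin{equation*}
    E_{z}(g_{y},\psi_{p}^{m})=E_{z}(g_{y},\psi_{p}^{m}-\eta_{p})=\psi_{p}^{m}(y)-\eta_{p}(y).
\end{equation*}
Letting $m\to\infty$ gives the second identity for $y\neq p$, and it extends to $y=p$ by continuity.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{decay}
There is $\kappa>0$, depending only on the fractal and harmonic structure, with the following property. Let $a\in X$, and let $u\in\F$ vanish on $V_{0}\setminus\{a\}$. Suppose that $E_{z}(u,v)=0$ for every $v\in\F_{0}$ with $v(a)=0$. Then for each cell $K$ and each $x\in K$,
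\begin{equation*}
    \|u\|_{K}\lesssim\exp\bigl(-\kappa\sigma\,d_{k}(a,x)\bigr)\,\|u\|.
\end{equation*}
\end{lemma}

\begin{proof}
Take layers with respect to $a$, and let $T_{n}=\sum_{\ell(K)\geq n}\|u\|_{K}^{2}$. Fix $n\geq0$ and define a truncation $v$ of $u$. At a vertex $x$ put
\begin{equation*}
    v(x)=\begin{cases} u(x) &\text{if }d_{k}(a,x)>n,\\ 0 &\text{if }d_{k}(a,x)\leq n.\end{cases}
\end{equation*}
On cells with $\ell(K)>n$ put $v=u$, which agrees with these vertex values. On all other cells extend the vertex values harmonically. Then $v\in\F$, and
\begin{itemize}
\item if $\ell(K)<n$ then $v=0$ on $K$, by~\eqref{layer};
\item if $\ell(K)=n$ then $\|v\|_{K}\lesssim\rho^{-1/2}\max_{\partial K}|u|\lesssim\|u\|_{K}$, by~\eqref{harm} and~\eqref{sup};
\item if $\ell(K)>n$ then $v-u=0$ on $K$.
\end{itemize}

The function $v$ vanishes on $A(a)$. It therefore vanishes at $a$, since either $A(a)=\{a\}$, or $A(a)$ is the boundary of a cell that contains $a$ and on which $v$ is harmonic. It also vanishes on $V_{0}\setminus\{a\}$, as these points are vertices at which $u=0$. Hence $v\in\F_{0}$ and $E_{z}(u,\bar v)=0$. Now \eqref{coercive} and~\eqref{CS} give
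\begin{align*}
    \sigma T_{n+1}\leq\sigma\|v\|^{2}
    &\lesssim|E_{z}(v,\bar v)|=|E_{z}(v-u,\bar v)|\\
    &\leq\sum_{\ell(K)=n}\|v-u\|_{K}\|v\|_{K}
    \lesssim\sum_{\ell(K)=n}\|u\|_{K}^{2}=T_{n}-T_{n+1}.
\end{align*}
Thus $(1+c\sigma)T_{n+1}\leq T_{n}$ for some $c\in(0,1]$ depending only on the fractal and harmonic structure. Since $T_{0}=\|u\|^{2}$ and $1+c\sigma\geq e^{c\sigma/2}$, we obtain
\begin{equation*}
    \|u\|_{K}^{2}\leq T_{\ell(K)}\leq e^{-c\sigma\ell(K)/2}\|u\|^{2}.
\end{equation*}
By~\eqref{layer} we have $\ell(K)\geq d_{k}(a,x)-1$ for $x\in K$, so the lemma holds with $\kappa=c/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{decay} applies to $\eta_{p}$ with $a=p$, and to $g_{y}$ with $a=y$. Together with~\eqref{total} it shows that, for any cell $K$ and any $x\in K$,
\begin{equation*}
    \|\eta_{p}\|_{K}\lesssim\rho^{-1/2}\Phi(p,x),\qquad \|g_{y}\|_{K}\lesssim\rho^{1/2}\Phi(x,y).
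\end{equation*}
Now~\eqref{sup} gives \eqref{e1} and~\eqref{e3}. Summing over the boundedly many cells that contain $q$, we find from \eqref{identities} and~\eqref{CS} that
\begin{equation*}
    |\partial_{n}\eta_{p}(q)|\leq\sum_{K\ni q}\|\eta_{p}\|_{K}\|h_{q}\|_{K}\lesssim\rho^{-1}\Phi(p,q),
\end{equation*}
which is~\eqref{e2}. Finally, $\partial_{n}'G(p,\cdot)=-\eta_{p}$, so \eqref{e4} and~\eqref{e5} are the same statements as \eqref{e1} and~\eqref{e2}.
\end{proof}

\begin{remark}
We check that Theorem~\ref{main} contains \cite[Theorem~9.6]{Rogers}, whose statement differs in two respects. First, it has in place of $\Phi$ the function
\begin{equation*}
    \Phi_{*}(x,y)=\Bigl(1+\tan\frac{\pi+|\beta|}{4}\Bigr)
    \exp\Bigl(-\kappa_{5}\,d_{k(|z|)}(x,y)\sin\frac{\tilde c\,(\pi-|\beta|)}{\pi+|\beta|}\Bigr)
\end{equation*}
for some constants $\kappa_{5},\tilde c>0$. With $\delta=\pi-|\beta|$ we have $\sigma=\sin(\delta/2)\geq\delta/\pi$. The tangent equals $\cot(\delta/4)$, which lies in $[\sigma^{-1},2\sigma^{-1}]$, and the sine is at most $\tilde c\,\delta/\pi\leq\tilde c\,\sigma$. So $\Phi\leq\Phi_{*}$ for any $\tilde c>0$, on taking $\kappa_{5}=\kappa/\tilde c$.

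Second, it has $|z+1|$ in place of $1+|z|$. Since $|z+1|\leq1+|z|$, our~\eqref{e3} implies that version. Outside any fixed disc about $-1$ the two quantities are comparable, so only \eqref{e2} and~\eqref{e5} near $z=-1$ need attention. There $d_{k(|z|)}$ is bounded, so $\Phi_{*}\simeq\sigma^{-1}$. The function $\partial_{n}\eta_{p}^{(z)}(q)$ is meromorphic in $z$, with poles only at Dirichlet eigenvalues \cite[Lemma~3.3]{IPRRS}, and there are two cases.

If it has no pole at $-1$, it is bounded near $-1$. Also $|z+1|\geq\re\bigl(e^{-i\beta/2}(z+1)\bigr)\geq\sigma$, so $|z+1|^{1/(S+1)}\Phi_{*}\gtrsim1$, and the version with $|z+1|$ holds.

If it has a pole at $-1$, the version with $|z+1|$ is false. Indeed $|z+1|=2\sigma$ on the unit circle, where the asserted bound would be $O(|z+1|^{-S/(S+1)})$. This case occurs on the unit interval with $E(u)=\pi^{-2}\int|u'|^{2}$, for which $\partial_{n}\eta_{1}^{(z)}(1)=\pi^{-1}\sqrt{z}\coth(\pi\sqrt{z})$.

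We thus recover the printed inequalities whenever they are true. In the exceptional case the factor must be read as $1+|z|$, as it appears in \cite[Lemma~9.5]{Rogers}.
\end{remark}

\begin{remark}
The relation $\mu_{j}=r_{j}^{S}$ served only to give all cells comparable resistance. For any other self-similar measure, use the shortest words with $r_{\theta}\mu_{\theta}(1+|z|)\leq1$, and let $d$ be the resulting chemical distance. Lemma~\ref{basic} then holds on $F_{\theta}(X)$ with $r_{\theta}$ in place of $\rho$. The proof of Lemma~\ref{decay} is unchanged, since it combines \eqref{sup} and~\eqref{harm} only within a single cell. Hence, with constants now depending also on the measure,
\begin{equation*}
    \bigl|G^{(z)}(x,y)\bigr|\lesssim\sigma^{-1}(r_{\theta}r_{\theta'})^{1/2}e^{-\kappa\sigma d(x,y)}
    \qquad\text{for }x\in F_{\theta}(X),\ y\in F_{\theta'}(X).
\end{equation*}
\end{remark}

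\begin{thebibliography}{99}

\bibitem{CoTh}
J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{CT}
M.~Crouzeix and V.~Thom\'ee, \emph{The stability in $L_p$ and $W^1_p$ of the $L_2$-projection onto finite element function spaces}, Math. Comp. \textbf{48} (1987), 521--532.

\bibitem{HK}
B.~M. Hambly and T.~Kumagai, \emph{Transition density estimates for diffusion processes on post critically finite self-similar fractals}, Proc. London Math. Soc. (3) \textbf{78} (1999), 431--458.

\bibitem{IPRRS}
M.~Ionescu, E.~P.~J. Pearse, L.~G. Rogers, H.-J. Ruan and R.~S. Strichartz, \emph{The resolvent kernel for PCF self-similar fractals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4451--4479.

\bibitem{Kigami}
J.~Kigami, \emph{Analysis on Fractals}, Cambridge Tracts in Mathematics, vol.~143, Cambridge University Press, 2001.

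\bibitem{LS}
B.~Li and Y.~Sun, \emph{Near-diagonal lower bounds do imply sub-Gaussian upper bounds for heat kernels: where analysis meets probability}, preprint, 2026, arXiv:2611.39189.

\bibitem{MP}
A.~M{\aa}lqvist and D.~Peterseim, \emph{Localization of elliptic multiscale problems}, Math. Comp. \textbf{83} (2014), 2583--2603.

\bibitem{Rogers}
L.~G. Rogers, \emph{Estimates for the resolvent kernel of the Laplacian on p.c.f. self-similar fractals and blowups}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1633--1685. Numbering and statements are those of arXiv:1009.5334.

\bibitem{Toupin}
R.~A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational Mech. Anal. \textbf{18} (1965), 83--96.

\bibitem{Widman}
K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
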